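# Uniqueness and uniform stability of diffuse isoperimetric regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimizers of a two-well Allen–Cahn energy under a volume constraint, for scalar or vector-valued maps on a closed Riemannian manifold or on $\mathbb R^n$. Near every smooth, strictly stable hypersurface of constant mean curvature, we prove that the minimizer is unique up to isometries and satisfies the sharp quadratic stability inequality. The inequality has no error term, and neither its constant nor the size of the neighbourhood depends on the width of the interface. For systems we assume that the optimal one-dimensional profile is unique and nondegenerate.

## 1. Introduction

In the gradient theory of phase transitions, a mixture with a prescribed amount $m$ of one phase minimizes
$$E_\varepsilon(u)=\int_M\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon W(u)$$
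in the class
$$\mathcal A=\Big\{u\in H^1(M;\mathbb R^k):\ W(u)\in L^1,\ \int_MV(u)=m\Big\}.$$
Here $M$ is either a closed connected Riemannian manifold of dimension $n\ge2$ or $\mathbb R^n$, and $0<m<|M|$. The Cahn–Hilliard model corresponds to $k=1$ and $V(u)=u$. Mixtures of condensates lead to $k\geq2$.

We make two assumptions.

**(H1)** $W$ and $V$ are smooth. The potential $W\ge0$ vanishes only at $0$ and at $p\neq0$, with positive definite Hessians, and $W(u)\ge c|u|^2$ for large $|u|$. Moreover
$$|\nabla W|+|V|+|\nabla V|\le C(1+W),\qquad V(0)=0,\quad V(p)=1.$$
If $M=\mathbb R^n$, we also require $\nabla V(0)=0$.

**(H2)** Among curves from $0$ to $p$, the action $\int_{\mathbb R}\frac12|q'|^2+W(q)$ has a unique minimizer $q$ up to translation. The $L^2$ kernel of $\mathcal L=-\partial_z^2+D^2W(q)$ is spanned by $q'$.

For $k=1$, (H2) follows from (H1). We denote the minimal action by $\sigma$.

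As $\varepsilon\to0$, the problem converges to the minimization of $\sigma\operatorname{Per}(\Omega)$ among sets of volume $m$ [M, S, FT]. For this limit problem, the energy deficit controls the square of the distance to the minimizers. This was proved in $\mathbb R^n$ in [FMP], and near strictly stable sets in [AFM, CES].

The question we address is whether $E_\varepsilon$ satisfies the same inequality, with a constant independent of $\varepsilon$. Passing to the limit cannot answer it, since $\Gamma$-convergence says nothing about deficits smaller than its own error. The following is known.

* For scalar functions on $\mathbb R^n$, Maggi and Restrepo [MR] proved uniqueness and the uniform inequality for a particular $V$ built from $W$. They reduce to radial functions by symmetrization, which is unavailable for systems and on general manifolds.
* Local minimizers exist near isolated local minimizers of the perimeter [KS, CS], and scalar critical points exist near nondegenerate hypersurfaces of constant mean curvature [PR].
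* For the unconstrained scalar equation, local uniqueness near strictly stable minimal hypersurfaces is proved in [GMN].

To our knowledge, the uniform inequality was open for systems, and also for the Cahn–Hilliard energy on a flat torus.

Let $\Omega$ be a bounded open set whose boundary $\Sigma$ is smooth, with outer normal $\nu$ and constant mean curvature $H$. Set
$$Q=|\mathrm{II}|^2+\operatorname{Ric}(\nu,\nu),\qquad \mathcal K=\{X\cdot\nu:\ X\text{ a Killing field of }M\}.$$
We call $\Omega$ *strictly stable* if $\int_\Sigma|\nabla h|^2-Qh^2>0$ for every nonzero $h\in H^1(\Sigma)$ which is $L^2$-orthogonal to the constants and to $\mathcal K$.

We write $\|\cdot\|$ for the norm of $L^1+L^2$. On a closed manifold it is equivalent to the $L^1$ norm. Our main result is the following.

**Theorem 1.1.** *Assume (H1) and (H2), and let $\Omega$ be strictly stable with $|\Omega|=m$. For small $\varepsilon$ there are constrained critical points $u_\varepsilon\in\mathcal A$ such that*
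$$\|u_\varepsilon-p\chi_\Omega\|\to0,\qquad E_\varepsilon(u_\varepsilon)\to\sigma\operatorname{Per}(\Omega),$$
*with the following property. For every neighbourhood $\mathcal O$ of $\Sigma$ there are $r,c,\varepsilon_0>0$ such that, if $\varepsilon<\varepsilon_0$, $u\in\mathcal A$ and $\|u-p\chi_\Omega\|\le r$, then for some isometry $g$ of $M$,*
$$E_\varepsilon(u)-E_\varepsilon(u_\varepsilon)\ge c\,\|u\circ g-u_\varepsilon\|^2+c\,\varepsilon\int_{M\setminus\mathcal O}|\nabla(u\circ g-u_\varepsilon)|^2.\tag{1.1}$$

The global statement follows from the local one.

**Theorem 1.2.** *Assume (H1) and (H2), and suppose that every isoperimetric region of volume $m$ is smooth and strictly stable. Then there are finitely many families $u^i_\varepsilon$ as in Theorem 1.1, and $c>0$, such that for small $\varepsilon$ we have $\inf_{\mathcal A}E_\varepsilon=\min_iE_\varepsilon(u^i_\varepsilon)$ and*
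$$E_\varepsilon(u)-\min_{\mathcal A}E_\varepsilon\ge c\,\inf_{i,g}\|u\circ g-u^i_\varepsilon\|^2\qquad\text{for all }u\in\mathcal A.\tag{1.2}$$
*If the isoperimetric region is unique up to isometries, one family suffices, and the minimizer of $E_\varepsilon$ is unique up to isometries. This is always the case in $\mathbb R^n$, where only translations are needed.*

**Corollary 1.3.** *For small $\varepsilon$, the minimizer is unique up to isometries and (1.2) holds in the following cases.*

*(a) The Cahn–Hilliard energy on $\mathbb R^2/\mathbb Z^2$, with $W=u^2(1-u)^2$, $V=u$ and $m\notin\{1/\pi,\,1-1/\pi\}$.*

*(b) A drop of one condensate inside another in $\mathbb R^n$. Here $u_1,u_2\ge0$, $(u_1,u_2-1)\in H^1$, $V=u_1^2$, and*
$$W=\tfrac14(1-u_1^2-u_2^2)^2+\tfrac{\Lambda-1}2u_1^2u_2^2,\qquad \Lambda>1.$$

**Remark.** In the limit $\varepsilon\to0$, (1.1) gives the quadratic inequality for the perimeter. Hence strict stability cannot be dropped, and the exponent $2$ cannot be lowered. We do not treat domains with boundary or singular interfaces. The function $V$ in [MR] has in general only finite regularity, so that result is not formally a special case of ours.

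The proof is a nonlinear version of the spectral estimates of de Mottoni–Schatzman [dMS] and Chen [C]. We slice the energy along the normals to the interface. On most normals, a competitor is close to a translate of the optimal profile. The translations define a height function, on which the energy reproduces the second variation of area. The gradient of this function is controlled in $L^2$ on the good normals but only in $L^1$ on the others, and we show that this suffices. No regularity theory for competitors is needed.

The separation of good and bad normals appears in work on wave equations [J, EJ]. The isoperimetric absorption of small remote pieces follows the localisation of perimeter in [ASa]. That paper bounds the energy away from the interface by the deficit plus an error of order $\varepsilon|\log\varepsilon|$, in our normalization.

Section 2 treats the one-dimensional problem and constructs approximate solutions. In Section 3 we prove Theorem 1.1 assuming a lower bound for the relative energy, which is established in Section 4. Section 5 contains the proofs of the global statements.

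## 2. A priori estimates

Every $u\in\mathcal A$ satisfies
$$\|u\|_{L^2}^2\le C\big(1+\varepsilon E_\varepsilon(u)\big).\tag{2.1}$$
On a closed manifold this follows from the growth of $W$. In $\mathbb R^n$, let $F$ be the set where $u$ lies in a small ball around $p$ on which $V\ge1/2$. Outside $F$ we have $|u|^2+|V(u)|\le CW(u)$. Thus $|F|\le2m+C\varepsilon E_\varepsilon(u)$, and (2.1) follows.

### 2.1. The 1D system

The profile $q$ converges exponentially to the wells. It satisfies $|q'|^2=2W(q)$ and $\int|q'|^2=\sigma$. Let $\varrho(u)$ be the distance from $0$ to $u$ for the metric $\sqrt{2W}\,|du|$. Then $|\nabla\varrho|\le\sqrt{2W}$, $\varrho(p)=\sigma$, and $\varrho\to\infty$ at infinity.

Let $\mathcal X$ be the space of smooth maps $\mathbb R\to\mathbb R^k$ whose derivatives of every positive order decay exponentially. Such maps have limits at $\pm\infty$.

**Lemma 2.1.**

*(a) For every $\theta>0$ there is $\theta'>0$ with the following property. Suppose that $v$ has action at most $\sigma+\theta'$ on an interval $I$, and that $|v(z_-)|\le\theta'$ and $|v(z_+)-p|\le\theta'$ for some $z_-<z_+$ in $I$. Then $\sup_I|v-q(\cdot-z_0)|\le\theta$ for some $z_0$.*

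*(b) There are $c,R>0$ such that, if $I\supset[-R,R]$ and $\int_Iw\cdot q'=0$, then*
$$\int_I|w'|^2+D^2W(q)w\cdot w\ge c\|w\|^2_{H^1(I)}.$$

*(c) For $f\in\mathcal X$ there are unique $\kappa\in\mathbb R$ and $v\in\mathcal X$ such that $\mathcal Lv+f=\kappa q'$ and $\int v\cdot q'=0$.*

*Proof.* (a) Consider a sequence $v_j$ for which $\theta'\to0$. The action between $z_-$ and $z_+$ tends to $\sigma$. So the remaining action tends to zero, and $v_j$ is uniformly close to the respective wells outside $[z_-,z_+]$. After a uniformly small modification and an extension, $v_j$ is a minimizing sequence on $\mathbb R$.

Translate so that $\varrho(v_j(0))=\sigma/2$. The action on each half-line then tends to $\sigma/2$. Any locally uniform limit has finite action, with $\varrho\le\sigma/2$ on $\mathbb R_-$ and $\varrho\ge\sigma/2$ on $\mathbb R_+$. It therefore connects $0$ to $p$, and is a translate of $q$. No action remains in the tails, so the convergence is uniform.

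(b) The operator $\mathcal L$ is nonnegative, with essential spectrum in $(0,\infty)$. By (H2), it is coercive on the orthogonal complement of $q'$. Choose $\chi_1^2+\chi_2^2=1$ with $|\chi_i'|\le C/R$, where $\chi_1$ is supported in $[-R,R]$ and equals $1$ on $[-R/2,R/2]$. The form at $w$ is the sum of the forms at $\chi_1w$ and $\chi_2w$, up to $O(R^{-2})\|w\|_{L^2}^2$. The first function is almost orthogonal to $q'$, and $D^2W(q)\ge c$ on the support of the second.

(c) Subtract from $v$ a smooth step with limits $-D^2W(q(\pm\infty))^{-1}f(\pm\infty)$. The source then decays exponentially, and the Fredholm alternative applies. The resulting $H^2$ solution decays exponentially because the wells are nondegenerate. ∎

### 2.2. Approximate solutions

Choose Killing fields $X_1,\dots,X_d$ whose normal components form a basis of $\mathcal K$. For a ball in $\mathbb R^n$ we take translations. Extend $X_j\cdot\nu$ to $\zeta_j\in C_c^\infty(M)$, and put $\zeta_0=1$. Since $\int_\Sigma X_j\cdot\nu=0$, the matrix $(\int_\Sigma\zeta_i\zeta_j)_{0\le i,j\le d}$ is invertible.

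Strict stability and the compactness of $H^1\subset L^2$ give $\eta\in(0,1/4)$ such that
$$\int_\Gamma|\nabla h|^2-Qh^2\ge3\eta\|h\|^2_{H^1(\Gamma)}-C\sum_{j=0}^d\Big(\int_\Gamma\zeta_jh\Big)^2.\tag{2.2}$$
This holds on every hypersurface $\Gamma$ sufficiently close to $\Sigma$ in $C^\infty$, with $Q$ computed on $\Gamma$.

Near $\Gamma$ we use Fermi coordinates $(y,t)$, with $t>0$ on the inner side. The volume element is $J\,dt\,dy$, where
$$J(y,0)=1,\qquad a:=\partial_t\log J,\qquad a(y,0)=-H_\Gamma,\qquad\partial_ta(y,0)=-Q.\tag{2.3}$$
We have $\Delta=\partial_t^2+a\partial_t+\Delta_t$, where $\Delta_t$ is the Laplacian of the parallel hypersurface.

For bounded $\lambda$, set
$$W_\lambda=W-\varepsilon\lambda V,\qquad\mathcal R(u,\lambda)=-\varepsilon\Delta u+\varepsilon^{-1}\nabla W_\lambda(u).$$
Let $P_-$ and $P_+$ be the critical points of $W_\lambda$ near $0$ and $p$. They depend smoothly on $\varepsilon\lambda$, and $P_-=0$ when $M=\mathbb R^n$.

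The next construction is the usual inner expansion, as in [dMS, PR].

**Proposition 2.2.** *For each $N\geq 1$ there are hypersurfaces $\Gamma\to\Sigma$ in $C^\infty$, numbers $\lambda\to\sigma H$ and smooth maps $U$, all depending on $\varepsilon$, with the following properties.*

*(i) Outside the layer $|t|<2\sqrt\varepsilon$, $U$ equals $P_+$ on the inner side and $P_-$ on the outer side. Moreover $|\nabla^lU|\le C_l\varepsilon^{-l}$.*

*(ii) The map $v(y,z)=U(y,\varepsilon z)$ satisfies*
$$|v-q|\le C\varepsilon,\qquad|\partial_zv-q'|\le C\varepsilon e^{-c|z|},\qquad|\nabla_yv|\le C\varepsilon^2.$$

*(iii) The map $f=-\varepsilon(\partial_t^2U+a\partial_tU)+\varepsilon^{-1}\nabla W_\lambda(U)$ satisfies $|f|+|\partial_tf|\le C\varepsilon^2$.*

*(iv) $\|\mathcal R(U,\lambda)\|_{H^n}+\big|\int V(U)-m\big|\le C\varepsilon^N$.*

*Proof.* Put $K=N+n$. We first leave $\lambda$ free, and let $\Gamma$ be the normal graph over $\Sigma$ of a small function $\gamma$. For a map $v(y,t/\varepsilon)$,
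$$\varepsilon\mathcal R=-v_{zz}+\nabla W(v)-\varepsilon a(y,\varepsilon z)v_z-\varepsilon\lambda\nabla V(v)-\varepsilon^2\Delta_{\varepsilon z}v.$$
Insert $v=\sum_{j=0}^K\varepsilon^jv_j$ with $v_0=q$. The coefficient of $\varepsilon^j$ is $\mathcal Lv_j+f_j$, where $f_j$ depends on the preceding terms. By Lemma 2.1(c), we choose $v_j$ so that this coefficient equals $\kappa_{j-1}(y)q'$.

The induction stays in $\mathcal X$. Indeed, the limits of the $v_j$ at $\pm\infty$ are the Taylor coefficients of $P_\pm$, and so do not depend on $y$. Powers of $z$ multiply only derivatives of the $v_i$, which decay.

At first order,
$$\kappa_0=H_\Gamma-\lambda/\sigma,\qquad\mathcal Lv_1=\lambda\big(\nabla V(q)-q'/\sigma\big).$$
In particular $v_1$ is independent of $y$. All $v_j$ and $\kappa_j$ depend smoothly on $y$, $\lambda$ and finitely many derivatives of $\gamma$ at $y$.

Fix a smooth step $\chi$, equal to $0$ for $z\le-1$ and to $1$ for $z\ge1$. Let $\tilde v_j$ be the decaying map obtained by subtracting $(1-\chi)v_j(-\infty)+\chi v_j(+\infty)$ from $v_j$. Let $\beta$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Define
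$$U(y,\varepsilon z)=(1-\chi)P_-+\chi P_++\beta(\sqrt\varepsilon z)\sum_{j=0}^K\varepsilon^j\tilde v_j,$$
and extend $U$ by constants. Properties (i) and (ii) hold. The residual vanishes outside the layer. Inside it, with all derivatives in $(y,z)$,
$$\mathcal R=\kappa(y)q'(z)+O(\varepsilon^K),\qquad\kappa=\sum_{j<K}\varepsilon^j\kappa_j.$$
Also, $\int V(U)$ has an expansion in powers of $\varepsilon$. Its coefficients are smooth in $(\gamma,\lambda)$, and its first term is the volume enclosed by $\Gamma$.

We now take $\gamma=\sum_{1\le j<K}\varepsilon^j\gamma_j$ and $\lambda=\sigma H+\sum_{1\le j<K}\varepsilon^j\lambda_j$. We require that, up to $O(\varepsilon^K)$, the function $\kappa$ equal some $\omega=\sum\varepsilon^j\omega_j\in\mathcal K$, and that $\int V(U)=m$. At order $j$ this prescribes
$$-(\Delta_\Sigma+Q)\gamma_j-\lambda_j/\sigma-\omega_j\qquad\text{and}\qquad\int_\Sigma\gamma_j$$
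in terms of earlier coefficients. By strict stability and the Lax–Milgram theorem, there is a smooth solution with $\gamma_j\perp\mathcal K$. The unknowns $\lambda_j$ and $\omega_j$ are its Lagrange multipliers.

Finally, invariance under isometries gives $\int\mathcal R\cdot\partial_{X_i}U=0$, that is,
$$\int_\Sigma\omega\,\big(\sigma\zeta_i+o(1)\big)=O(\varepsilon^K),\qquad1\le i\le d.$$
Since $\omega\in\mathcal K$, we get $\omega=O(\varepsilon^K)$, which proves (iv). Property (iii) follows from $f=\mathcal R+\varepsilon\Delta_tU$, because $v_0$ and $v_1$ are independent of $y$. ∎

## 3. Minimizers near a stable interface

Let $(U,\lambda)$ be given by Proposition 2.2. For $\phi\in H^1$ with $W(U+\phi)\in L^1$, define the relative energy
$$\mathcal E(\phi)=\int_M\frac\varepsilon2|\nabla\phi|^2+\frac1\varepsilon\Big[W_\lambda(U+\phi)-W_\lambda(U)-\nabla W_\lambda(U)\cdot\phi\Big].\tag{3.1}$$
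Put $G_0=V$, and $G_j(u)=p\cdot u/|p|^2$ for $1\le j\le d$. Set
$$\ell_j(\phi)=\int_M\zeta_j\big(G_j(U+\phi)-G_j(U)\big),\qquad Y(\phi)=\int_M|\phi|^2+\int_{\{|\phi|\ge1\}}W(U+\phi).$$

**Proposition 3.1.** *For every neighbourhood $\mathcal O$ of $\Sigma$ there are $r,c,C>0$ such that, for small $\varepsilon$ and $\|\phi\|\le r$,*
$$\mathcal E(\phi)+C\sum_{j=0}^d\ell_j(\phi)^2\ge c\Big(\|\phi\|^2+\varepsilon\int_{M\setminus\mathcal O}|\nabla\phi|^2+\varepsilon^nY(\phi)\Big).\tag{3.2}$$

We prove this in Section 4, and first deduce the main theorem.

### Proof of Theorem 1.1

**Step 1: an exact solution.** Let
$$L=-\varepsilon\Delta+\varepsilon^{-1}D^2W_\lambda(U),\qquad\xi_j=\zeta_j\nabla G_j(U).$$
Apply (3.2) to $s\phi$ with $\phi\in C_c^\infty$, and let $s\to0$. By density,
$$\langle L\phi,\phi\rangle\ge c\varepsilon^n\|\phi\|_{L^2}^2\qquad\text{if }\phi\in H^1\text{ and }\langle\xi_j,\phi\rangle=0\text{ for all }j.$$
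The test functions $\zeta_i\partial_tU$ have Sobolev norms bounded by powers of $1/\varepsilon$, and $\langle\xi_j,\zeta_i\partial_tU\rangle\to\int_\Sigma\zeta_i\zeta_j$. They therefore allow us to prescribe the numbers $\langle\xi_j,\phi\rangle$ and to estimate the multipliers.

By the Lax–Milgram theorem and elliptic regularity, the map
$$(\phi,\mu)\mapsto\Big(L\phi-\sum_{j=0}^d\mu_j\xi_j,\ \big(\langle\xi_j,\phi\rangle\big)_j\Big)$$
is thus invertible from $H^{n+2}\times\mathbb R^{d+1}$ to $H^n\times\mathbb R^{d+1}$. Its inverse has norm at most $C\varepsilon^{-\alpha}$, where $\alpha$ depends only on $n$.

This map is the linearization at zero of the system
$$\mathcal R(U+\phi,\lambda+\mu_0)=\sum_{j\ge1}\mu_j\xi_j,\qquad\int V(U+\phi)=m,\qquad\langle\xi_j,\phi\rangle=0\quad(j\ge1).$$
The second derivative of this system is bounded by $C\varepsilon^{-\alpha}$ on the unit ball, after increasing $\alpha=\alpha(n)$. Fix $N\ge3\alpha+n+3$. The contraction principle gives a solution, and $u_\varepsilon=U+\phi$, $\lambda_\varepsilon=\lambda+\mu_0$ satisfy
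$$\|u_\varepsilon-U\|_{H^{n+2}}+|\lambda_\varepsilon-\lambda|\le\varepsilon^{n+2}.\tag{3.3}$$

Testing the equation with $\partial_{X_i}u_\varepsilon$ gives $\sum_{j\ge1}\mu_j\langle\xi_j,\partial_{X_i}u_\varepsilon\rangle=0$. The matrix here tends to $-(\int_\Sigma\zeta_i\zeta_j)$, so $\mu_1=\dots=\mu_d=0$. Thus $u_\varepsilon$ is a constrained critical point. The two limits in the theorem follow from (3.3) and Proposition 2.2.

**Step 2: choice of the isometry.** Let $g_s=\exp(\sum_is_iX_i)$ and
$$\Theta_u(s)=\Big(\int\zeta_j\,G_j(u\circ g_s)\Big)_{j\ge1}=\Big(\int(\zeta_j\circ g_s^{-1})\,G_j(u)\Big)_{j\ge1}.$$
The linear map $u\mapsto\Theta_u$ is bounded from $L^1+L^2$ to $C^2(\{|s|\le1\})$. For $u=p\chi_\Omega$, the differential of $\Theta_u$ at $0$ is $-(\int_\Sigma\zeta_i\zeta_j)$, which is invertible.

Hence, when $r$ and $\varepsilon$ are small, there is a small $s$ with $\Theta_u(s)=\Theta_{u_\varepsilon}(0)$. Put $\phi=u\circ g_s-u_\varepsilon$. Then $\|\phi\|$ is as small as we wish, and $\ell_j(\phi)=0$ for $j\ge1$.

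**Step 3: the inequality.** If $E_\varepsilon(u)\ge E_\varepsilon(u_\varepsilon)+1$, then (1.1) is immediate. Otherwise $Y(\phi)\le C$, by (2.1) and (H1).

Both maps satisfy the constraint and $u_\varepsilon$ is critical. So $E_\varepsilon(u)-E_\varepsilon(u_\varepsilon)$ equals the expression (3.1) with $(u_\varepsilon,\lambda_\varepsilon)$ in place of $(U,\lambda)$. Similarly, $\ell_0(\phi)$ vanishes when $U$ is replaced by $u_\varepsilon$.

We compare the two base points using (3.3), with Taylor's formula where $|\phi|\le1$ and the growth conditions in (H1) elsewhere. This gives
$$\big|E_\varepsilon(u)-E_\varepsilon(u_\varepsilon)-\mathcal E(\phi)\big|\le C\varepsilon^{n+1}Y(\phi),\qquad|\ell_0(\phi)|\le C\varepsilon^{n+2}Y(\phi)^{1/2}.$$
The last term of (3.2) absorbs both errors, and (1.1) follows. ∎

## 4. Localisation of the relative energy

We now prove Proposition 3.1. Write $u=U+\phi$ and $\mathcal T=\{|t|<\delta\}$.

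The constants $c,C$ below do not depend on the small number $\delta$. We always take $\varepsilon$ small in terms of $\delta$. The symbol $o(1)$ denotes a quantity which tends to zero with $\varepsilon+\|\phi\|$ when $\delta$ is fixed.

For small $b>0$, mollify the function $\min\{1,(\varrho-b)_+/(\sigma-2b)\}$. This yields a smooth $\Phi:\mathbb R^k\to[0,1]$ which vanishes near $0$, equals $1$ near $p$ and near infinity, and satisfies
$$\sigma^2|\nabla\Phi|^2\le(2+\eta)W.\tag{4.1}$$

### 4.1. Two functional inequalities

The first is the isoperimetric inequality for small sets. On $\Gamma$, and on $M\setminus\mathcal T$,
$$\|\psi\|_{L^1}\le C_\delta\,|\{\psi\ne0\}|^{1/n}\,\|\nabla\psi\|_{L^1}\tag{4.2}$$
whenever $|\{\psi\neq0\}|$ is small enough. This follows from the embedding $W^{1,1}\subset L^{n/(n-1)}$ and Hölder's inequality.

The second removes the part of a gradient which is controlled only in $L^1$.

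**Lemma 4.1.** *Let $\hat h\in H^1(\Gamma)$ with $|\hat h|\le b$, and let $\mathcal G\subset\Gamma$ be measurable. There is $\tilde h\in H^1(\Gamma)$ such that*
$$\int_\Gamma|\nabla\tilde h|^2\le\int_{\mathcal G}|\nabla\hat h|^2,\qquad\int_\Gamma|\tilde h-\hat h|^2\le Cb\int_{\Gamma\setminus\mathcal G}|\nabla\hat h|.$$

*Proof.* Solve $\Delta h_1=\operatorname{div}(\chi_{\Gamma\setminus\mathcal G}\nabla\hat h)$ with mean zero on each component of $\Gamma$. The Poisson equation on $\Gamma$ with a bounded source has a Lipschitz solution, so by duality
$$\|h_1\|_{L^1}\le C\int_{\Gamma\setminus\mathcal G}|\nabla\hat h|.$$
The gradient of $\hat h-h_1$ is the orthogonal projection of $\chi_{\mathcal G}\nabla\hat h$ onto gradient fields. Let $\tilde h$ be the truncation of $\hat h-h_1$ at $\pm b$. The first inequality follows. The second follows from $|\tilde h-\hat h|\le\min\{|h_1|,2b\}$. ∎

### 4.2. Lower bound on a normal segment

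Fix $y\in\Gamma$ such that $u(y,\cdot)\in H^1(-\delta,\delta)$. In this subsection integrals are over $(-\delta,\delta)$, and primes denote $\partial_t$.

Let $\mathcal E_y$ be the integral against $J\,dt$ of the density in (3.1), with $|\phi'|^2$ in place of $|\nabla\phi|^2$. Define
$$A=\int\frac\varepsilon2|u'|^2+\frac{W(u)}\varepsilon,\qquad D=\int\big|\Phi(u)-\chi_{\{t>0\}}\big|,\qquad\hat h=\int\Phi(U)-\Phi(u).$$
We write $U_h(t)=U(y,t-h)$ and $[w]^2=\int\varepsilon|w'|^2+\varepsilon^{-1}|w|^2$.

**Lemma 4.2.** *We have*
$$|\mathcal E_y-A+\sigma|\le C\delta(1+A).\tag{4.3}$$
*Moreover, there is $e_0>0$, independent of $\delta$, with the following property. If $D\le\delta/4$ and $\mathcal E_y\le e_0$, then $u=U_h+w$ with $|h|\le\delta/2$, $|w|\le 1$, and*
$$\mathcal E_y\ge-\tfrac12(\sigma Q+C\delta)h^2+c[w]^2,\tag{4.4}$$
$$\frac1\varepsilon\int|\nabla\Phi(u)|^2\le\frac{1+\eta}\sigma,\qquad|\hat h-h|\le C\varepsilon[w],\qquad D\le|h|+C\varepsilon.\tag{4.5}$$

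*Proof.* With $f$ as in Proposition 2.2(iii), the map $U$ is an exact critical point of
$$F(u)=\int\Big(\frac\varepsilon2|u'|^2+\frac{W_\lambda(u)}\varepsilon-f\cdot u\Big)J\,dt.$$
Since $U'$ vanishes at the endpoints, $\mathcal E_y=F(u)-F(U)$. Now $F(U)=\sigma+O(\delta)$, $J=1+O(\delta)$, and $|V(u)|+|u|\le C(1+W(u))$. This proves (4.3).

*Location of the transition.* Suppose that $D\le\delta/4$ and $\mathcal E_y\le e_0$. Fix a small $\theta>0$, and let $\theta'$ be given by Lemma 2.1(a). By (4.3), $A\le\sigma+\theta'$ when $e_0$ and $\delta$ are small. Consequently $u$ is $\theta'$-close to a well outside a set of measure $C\varepsilon$.

As $D\le\delta/4$, the map $u$ is $\theta'$-close to $0$ at some negative $t$, and to $p$ at some positive $t$. By Lemma 2.1(a), it is uniformly $\theta$-close to $q((t-h_0)/\varepsilon)$ for some $h_0$. Therefore $\Phi(u)=\chi_{\{t>h_0\}}$ when $|t-h_0|\ge C\varepsilon$. It follows that $D=|h_0|+O(\varepsilon)$ and $|h_0|\le\delta/3$.

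For $h=h_0+\varepsilon s$ we have
$$\frac1\varepsilon\int(u-U_h)\cdot q'\Big(\frac{t-h}\varepsilon\Big)\,dt=\sigma s+O(s^2+\theta).$$
This vanishes for some $|s|\le C\theta$. Choose that $h$, and put $w=u-U_h$, so that $|w|\le C\theta$.

By (4.1), $\int_{\mathbb R}|\nabla\Phi(q)|^2\le(1+\eta/2)/\sigma$. This gives the first bound in (4.5) when $\theta$ is small. For the second, note that $\int\Phi(U)-\Phi(U_h)=h$. The difference $\Phi(U_h)-\Phi(u)$ is supported in an interval of length $C\varepsilon$, and $\|w\|_\infty\le C[w]$. The third bound was obtained above.

*Energy of a translate.* Comparing with the equation for $U$ at $t-h$, we find that the first variation of $F$ at $U_h$ has density
$$S_h=-\varepsilon\big(a(t)-a(t-h)\big)U_h'+f(t-h)-f(t)$$
with respect to $J\,dt$. By (2.3) and Proposition 2.2(iii),
$$S_h=\varepsilon h\big(Q+O(\delta)\big)U_h'+O(\varepsilon^2|h|).$$
Hence $\frac d{dh}F(U_h)=-\int S_h\cdot U_h'\,J=-h(\sigma Q+O(\delta))$. We deduce
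$$F(U_h)-F(U)=-\tfrac12\big(\sigma Q+O(\delta)\big)h^2,\qquad\Big|\int S_h\cdot w\,J\Big|\le C\varepsilon|h|[w].$$

*The remainder.* By Taylor's formula, $F(U_h+w)-F(U_h)-\int S_h\cdot w\,J$ equals
$$\frac12\int\Big(\varepsilon|w'|^2+\frac1\varepsilon D^2W\big(q(\tfrac{t-h}\varepsilon)\big)w\cdot w\Big)+O(\theta+\delta)[w]^2.$$
After rescaling, Lemma 2.1(b) bounds this below by $c[w]^2$ when $\theta$ and $\delta$ are small. Adding the three contributions proves (4.4). ∎

### 4.3. The energy away from the interface

Set
$$\widetilde W=W_\lambda-(1-\Phi)W_\lambda(P_-)-\Phi\, W_\lambda(P_+).$$
Near $P_\pm$, this function is comparable to the squared distance to $P_\pm$. Elsewhere it is comparable to $W$. On $M\setminus\mathcal T$, where $U=P_\pm$, let
$$\psi=|\Phi(u)-\Phi(U)|,\qquad Z=\int_{M\setminus\mathcal T}\frac\varepsilon2|\nabla\phi|^2+\frac{\widetilde W(u)}\varepsilon.$$

By (4.1), $\|\nabla\psi\|_{L^1}\le CZ$. Since $\psi\ne0$ implies $|\phi|\ge c$, the set $\{\psi\neq0\}$ has measure $o(1)$. Thus (4.2) gives $\|\psi\|_{L^1}\le o(1)Z$.

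We have $W_\lambda(P_+)-W_\lambda(P_-)=O(\varepsilon)$. So the contribution $\mathcal E_{\rm out}$ of $M\setminus\mathcal T$ to (3.1) satisfies
$$\mathcal E_{\rm out}\ge Z-C\|\psi\|_{L^1}\ge Z/2.\tag{4.6}$$

By considering separately the neighbourhoods of the two wells and their complement, we find on $M\setminus\mathcal T$
$$|\phi|\le C\big(\widetilde W^{1/2}+\psi\big),\qquad|G_j(u)-G_j(U)|\le C\big(\widetilde W^{1/2}+\widetilde W+\psi\big).$$
On the unbounded component in $\mathbb R^n$, the square root can be omitted for $G_0$, since $\nabla V(0)=0$. The weights $\zeta_j$ with $j\geq1$ have compact support. Therefore, as long as $Z\le C$,
$$\|\phi\,\chi_{M\setminus\mathcal T}\|+\sum_j\int_{M\setminus\mathcal T}\big|\zeta_j\big(G_j(u)-G_j(U)\big)\big|\le o(1)\,Z^{1/2}.\tag{4.7}$$

### 4.4. Proof of Proposition 3.1

Let $T(y)=\frac\varepsilon2\int_{-\delta}^\delta|\nabla_y\phi|^2J\,dt$, with the gradient measured on the parallel hypersurfaces. Then
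$$\mathcal E(\phi)=\int_\Gamma(T+\mathcal E_y)\,dy+\mathcal E_{\rm out}.$$
We first prove that
$$\mathcal E(\phi)+C\sum_j\ell_j(\phi)^2\ge c\big(\|\phi\|^2+Z\big).\tag{4.8}$$
By (4.3) and (4.6), $\int_\Gamma(T+A)+Z\le C(1+\mathcal E(\phi)_+)$. This settles the case $\mathcal E(\phi)\ge1$, so assume $\mathcal E(\phi)\le1$.

Let $\mathcal G=\{D\le\delta/4,\ \mathcal E_y\le e_0\}$ and $\mathcal B=\Gamma\setminus\mathcal G$. On $\mathcal G$, choose $h$ and $w$ measurably as in Lemma 4.2. All errors will be compared with
$$\mathcal N=\int_\Gamma T+\int_{\mathcal G}\big(h^2+[w]^2\big)+\int_{\mathcal B}(1+A)+Z.$$
The preceding bound and (4.4) show that $\mathcal N\le C$.

We also have
$$\int_{-\delta}^\delta|\phi|\,dt\le\begin{cases}C\big(|h|+\sqrt\varepsilon\,[w]\big)&\text{on }\mathcal G,\\ C\delta(1+A)&\text{on }\mathcal B.\end{cases}\tag{4.9}$$
Together with (4.7), this gives $\|\phi\|^2+Z\le C\mathcal N$. It is therefore enough to bound $\mathcal N$.

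**Step 1: segments where the transition is lost.** By (4.1) and Young's inequality, $|\nabla D|\le C(1+A+T)$. Since $\int_\Gamma D=o(1)$, the set $S=\{D>\delta/8\}$ has measure $o(1)$.

On $S\cap\mathcal G$ we have $A\le C$ and, by (4.5), $|h|\ge\delta/16$. Hence $\int_S|\nabla D|\le C_\delta\mathcal N$. Applying (4.2) to $(D-\delta/8)_+$, we obtain
$$|\{D>\delta/4\}|\le o(1)\,\mathcal N.$$

On this last set, (4.3) gives $\mathcal E_y\ge\frac12(1+A)-C$. On the rest of $\mathcal B$ we have $\mathcal E_y>e_0$, and then (4.3) gives $\mathcal E_y\ge c(1+A)$. Using (4.4) on $\mathcal G$, and (4.6), we arrive at
$$\mathcal E(\phi)\ge\int_\Gamma T-\frac\sigma2\int_{\mathcal G}Qh^2+c\Big(\int_{\mathcal G}[w]^2+\int_{\mathcal B}(1+A)+Z\Big)-\big(C\delta+o(1)\big)\mathcal N.\tag{4.10}$$

**Step 2: the height function.** The function $\hat h$ is defined on all of $\Gamma$. It belongs to $H^1(\Gamma)$, satisfies $|\hat h|\le2\delta$, and
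$$\nabla\hat h=-\int\nabla\Phi(u)\cdot\nabla_y\phi\,dt-\int\big(\nabla\Phi(u)-\nabla\Phi(U)\big)\cdot\nabla_yU\,dt.$$
Recall that $|\nabla_yU|\le C\varepsilon^2$. On $\mathcal G$, the Cauchy–Schwarz inequality, (4.5) and (4.9) yield
$$|\nabla\hat h|\le(1+C\delta)\Big(\frac{2(1+\eta)}\sigma T\Big)^{1/2}+C\varepsilon^2\big(|h|+[w]\big).$$
On $\mathcal B$, (4.1) yields $|\nabla\hat h|\le C(1+A+T)$.

Let $\tilde h$ be given by Lemma 4.1 with $b=2\delta$. Using also the bound on $\hat h-h$ in (4.5), we get
$$\frac\sigma2\int_\Gamma|\nabla\tilde h|^2\le(1+\eta)\int_\Gamma T+C\delta\mathcal N,\qquad\int_\Gamma|\tilde h-h\chi_{\mathcal G}|^2\le C\delta\mathcal N.\tag{4.11}$$

**Step 3: the constraints.** We have $G_j(P_+)-G_j(P_-)=1+O(\varepsilon)$. Differentiating with respect to the translation, we find on $\mathcal G$
$$\int\zeta_j\big(G_j(u)-G_j(U)\big)J\,dt=-h\big(\zeta_j(y)+O(\delta)\big)+O\big(\sqrt\varepsilon\,[w]\big).$$
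On $\mathcal B$ the same integral is $O(\delta(1+A))$, by (H1). Combining this with (4.7), (4.11) and $\mathcal N\le C$ gives
$$\Big(\int_\Gamma\zeta_j\tilde h\Big)^2\le2\ell_j(\phi)^2+\big(C\delta+o(1)\big)\mathcal N.\tag{4.12}$$

**Step 4: conclusion.** Apply (2.2) to $\tilde h$, and insert (4.11) and (4.12). Since $(1-3\eta)(1+\eta)\le1-2\eta$,
$$\frac\sigma2\int_{\mathcal G}Qh^2\le(1-2\eta)\int_\Gamma T-\frac{3\eta\sigma}2\int_{\mathcal G}h^2+C\sum_j\ell_j^2+\big(C\sqrt\delta+o(1)\big)\mathcal N.$$
Substituting in (4.10), we obtain
$$\mathcal E(\phi)+C\sum_j\ell_j(\phi)^2\ge\big(c-C\sqrt\delta-o(1)\big)\mathcal N.$$
Choose $\delta$ so small that $C\sqrt\delta\le c/4$ and $\mathcal T\subset\mathcal O$ for small $\varepsilon$. Then choose $r$ and $\varepsilon$ so small that $o(1)\le c/4$. This proves (4.8).

It remains to estimate $Y$. Treating $|\phi|\le1$ and $|\phi|\ge1$ separately in (3.1), we have
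$$\frac\varepsilon2\|\nabla\phi\|^2_{L^2}+\frac1{2\varepsilon}Y(\phi)\le\mathcal E(\phi)+\frac C\varepsilon\|\phi\|_{L^2}^2.$$
Mollification at a scale comparable to $s\le1$ gives
$$\|\phi\|_{L^2}^2\le s^2\|\nabla\phi\|_{L^2}^2+Cs^{-n}\|\phi\|^2.$$
Taking for $s$ a small multiple of $\varepsilon$, we get $Y(\phi)\le2\varepsilon\mathcal E(\phi)+C\varepsilon^{-n}\|\phi\|^2$. With (4.8), this proves (3.2). ∎

## 5. Proof of Theorem 1.2 and Corollary 1.3

### 5.1. Proof of Theorem 1.2

Let $I(m)$ be the least perimeter among sets of volume $m$. We first recall the compactness argument of [M, S].

**Lemma 5.1.** *Suppose that $\varepsilon_j\to0$, $u_j\in\mathcal A$ and $\limsup E_{\varepsilon_j}(u_j)\le\sigma I(m)$. Then a subsequence converges in $L^2$ to $p\chi_\Omega$, where $\Omega$ is an isoperimetric region of volume $m$. If $M=\mathbb R^n$, this holds after translations.*

*Proof.* By the coarea formula,
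$$\int_0^\sigma\operatorname{Per}\{\varrho(u_j)>s\}\,ds\le E_{\varepsilon_j}(u_j).$$
Given $b_j\to0$, choose $s_j\in(b_j,\sigma-b_j)$ such that $F_j=\{\varrho(u_j)>s_j\}$ has perimeter at most $I(m)+o(1)$.

We have $|u_j-p\chi_{F_j}|^2\le C(b_j)W(u_j)$. If $b_j$ tends to zero slowly enough, it follows that $u_j-p\chi_{F_j}\to0$ in $L^2$. The volumes $|F_j|$ are bounded by (2.1), and the constraint together with (H1) gives $|F_j|\to m$.

On a closed manifold we conclude by compactness in $BV$. In $\mathbb R^n$ we use [FMP]: the squared $L^1$ distance from a set of unit volume to the nearest ball of that volume is at most $C(n)$ times its perimeter deficit. ∎

The isoperimetric regions of volume $m$ form a compact set in $L^1$, modulo translations when $M=\mathbb R^n$. So finitely many of the neighbourhoods in Theorem 1.1 cover them, up to isometries. Let $u^i_\varepsilon$ be the corresponding critical points. Their energies tend to $\sigma I(m)$.

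By Lemma 5.1 there is $b>0$ such that, for small $\varepsilon$, every $u\in\mathcal A$ with $E_\varepsilon(u)\le\sigma I(m)+b$ lies in one of these neighbourhoods after an isometry. For such $u$, Theorem 1.1 gives
$$E_\varepsilon(u)\ge E_\varepsilon(u_\varepsilon^i)+c\|u\circ g-u^i_\varepsilon\|^2$$
for some $i$ and $g$. This identifies the infimum and proves (1.2) for these maps.

For all other $u\in\mathcal A$, the deficit is at least $c(1+E_\varepsilon(u))$, and (1.2) follows from (2.1).

If the isoperimetric region is unique up to isometries, one neighbourhood suffices. Balls in $\mathbb R^n$ are strictly stable, as one sees by expanding in spherical harmonics. In that case Lemma 5.1 and Step 2 of Section 3 use only translations. ∎

### 5.2. Proof of Corollary 1.3

(a) On the square torus, the isoperimetric regions are discs for $m<1/\pi$, strips parallel to a side for $1/\pi<m<1-1/\pi$, and complements of discs for $m>1-1/\pi$ [HHM]. Each is unique up to isometries. Fourier series show that each is strictly stable. For a strip, the locally constant variation of mean zero is a translation. Theorem 1.2 applies.

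(b) Add to $W$ the term $\beta(u_1)+\beta(u_2)$, where $\beta$ is smooth, vanishes on $[0,\infty)$, is positive on $(-\infty,0)$, and is constant near $-\infty$. The new potential has only the wells $(0,1)$ and $(1,0)$. After a translation of the target, (H1) holds.

Taking absolute values of the components preserves the constraint, and strictly lowers the new energy unless both components are nonnegative. Thus the minimizers, in one dimension and in $\mathbb R^n$, are exactly the nonnegative minimizers for the original potential.

By [ABCP], every minimizing connection has positive monotone components, and zero is a simple eigenvalue of $\mathcal L$. By [ASo], the positive monotone connection is unique up to translation for every $\Lambda>1$. Hence (H2) holds, and Theorem 1.2 applies. ∎
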